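\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ndim}{\mathcal N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bB}{\mathbf B}
\newcommand{\D}{\mathcal D}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title[Nodal intersections on the three-dimensional torus]
{The variance and the limit law of nodal intersections for random
eigenfunctions on the three-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the points at which the nodal surface of a random Laplace
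eigenfunction on the three-dimensional torus meets a fixed smooth curve
of nowhere vanishing curvature. The eigenvalue is $4\pi^2E$ and its
multiplicity is $\Ndim\to\infty$. Rudnick, Wigman and Yesha gave upper
bounds for the variance of this count, leaving open its true size and
the limit law.

We show that the variance is $O(E^{1/2+\epsilon})$ for every such
curve, and this exponent is optimal. Our main result is an asymptotic
formula for the variance, together with a central limit theorem, for all
curves satisfying an explicit generic condition. The formula has two
terms, of sizes $\sqrt E$ and $E/\Ndim$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\TT^3=\R^3/\Z^3$ and $e(z)=e^{2\pi iz}$. The eigenspace of the
Laplacian with eigenvalue $4\pi^2E$ is spanned by the exponentials
$e(\lambda\cdot x)$ with frequencies in
$$
\Lambda=\{\lambda\in\Z^3:|\lambda|^2=E\},\qquad \Ndim=\#\Lambda .
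$$
We assume throughout that $E\not\equiv0,4,7\bmod 8$, so that
$\Ndim=E^{1/2+o(1)}$. The other positive eigenvalues arise from these on
multiplying by a power of $4$, which leaves $\Ndim$ unchanged.

Oravecz, Rudnick and Wigman \cite{ORW} introduced the random
eigenfunctions
$$
f(x)=\frac1{\sqrt\Ndim}\sum_{\lambda\in\Lambda}a_\lambda e(\lambda\cdot x),
$$
now known as arithmetic random waves. The $a_\lambda$ are standard
complex Gaussians with $a_{-\lambda}=\overline{a_\lambda}$, and are
otherwise independent.

\subsection{Nodal intersections}
Fix a smooth curve $\gamma:[0,L]\to\TT^3$, closed or not, which is
parametrized by arc length and has nowhere vanishing curvature. The
number of \emph{nodal intersections} is
$$
Z=\#\{t\in[0,L]:f(\gamma(t))=0\}.
$$
Rudnick, Wigman and Yesha \cite{RWY} found that $\E(Z)=2L\sqrt{E/3}$.
They proved that $\var(Z)\ll E^{2/3+\epsilon}$ if the torsion of
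$\gamma$ never vanishes, that $\var(Z)\ll E^{3/4+\epsilon}$ if $\gamma$
is planar, and that $\var(Z)\ll E^{1-\delta}$ for some
$\delta=\delta(\gamma)>0$ if $\gamma$ is real analytic. To our knowledge
these bounds have not been improved, and neither the order of the
variance nor the limit law has been determined. This is the problem that
we address.

\subsection{Results}
Our main theorem applies to \emph{non-degenerate} curves, defined in
\S\ref{sec:nondeg}. The condition says that zeros of the torsion and
pairs of parallel tangents are rare. It holds for a generic smooth
curve, and for every non-planar real analytic curve with finitely many
pairs of parallel tangents. Put
$$
\mathcal I(\gamma)=\int_0^L\!\!\int_0^L
\big(3(\gamma'(s)\cdot\gamma'(t))^2-1\big)\,ds\,dt .
$$
This is three times the squared Hilbert--Schmidt norm of the traceless
part of $\int\gamma'\otimes\gamma'$, so $\mathcal I(\gamma)\ge0$.

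\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that for every non-degenerate
curve, as $E\to\infty$,
$$
\var(Z)=c_0L\sqrt E+\frac4{15}\,\mathcal I(\gamma)\,\frac E\Ndim+o(\sqrt E).
$$
Moreover, $(Z-\E(Z))/\sqrt{\var(Z)}$ converges in distribution to a
standard Gaussian.
\end{theorem}

The constant $c_0$ is given in \eqref{eq:c0}. It is the constant
$0.558\ldots$ in the variance of the number of zeros of a random
trigonometric polynomial \cite{GW,AL}. The first term comes from points
of the curve that are a few wavelengths apart, and sees only the length.
The second comes from points at macroscopic distance, and sees both the
shape of the curve and the arithmetic of $E$. When
$\mathcal I(\gamma)>0$, both terms have size $E^{1/2+o(1)}$.

The upper bound needs no condition beyond curvature.

\begin{theorem}\label{thm:upper}
For every smooth curve with nowhere vanishing curvature,
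$$
\var(Z)\ll_{\gamma,\epsilon}E^{1/2+\epsilon},\qquad\forall\epsilon>0 .
$$
\end{theorem}

By Theorem~\ref{thm:main} the exponent $1/2$ cannot be lowered. Both
theorems are unconditional and hold along all $E\not\equiv0,4,7\bmod8$.
For degenerate curves, such as planar ones, we prove only the upper
bound. Straight segments are not treated.

\subsection{Related work}
On the two-dimensional torus, the variance of the number of nodal
intersections was found by Rudnick and Wigman \cite{RW}, and the limit
law by Rossi and Wigman \cite{RoW}. There $\Ndim\ll E^\epsilon$, so a
term of size $\sqrt E$ is invisible. On $\TT^3$, Maffucci gave upper
bounds for intersections with a segment \cite{M1} and studied
intersections with a surface \cite{M2}. The variance and the limit law
of the total nodal area on $\TT^3$ are due to Benatar and Maffucci
\cite{BM} and Cammarota \cite{Cam}. See \cite{W} for a survey. For
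deterministic bounds on restrictions of toral eigenfunctions to surfaces
and curves, see \cite{BR,ZZ}.

\subsection{About the proof of Theorem~\ref{thm:main}}
We start from the method devised in \cite{ORW} for the Leray measure.
One cuts the domain of integration into cubes of the size of a
wavelength, and calls a cube singular if the two-point function is large
on it. The singular cubes are counted by a moment of the two-point
function, and on the other cubes one expands in its powers. This was
adapted to curves in \cite{RW,RWY}. We apply it to the tail of the
Hermite expansion of $Z$. It leaves us with the second and fourth
moments of
$$
u(\gamma(s)-\gamma(t)),\qquad
u(x)=\frac1\Ndim\sum_{\lambda\in\Lambda}e(\lambda\cdot x),
$$
and of the derivatives of this function.

The main task is to evaluate the second moment with a power saving. It
is a sum over pairs $\lambda,\mu\in\Lambda$ of squared oscillatory
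integrals with phase $(\lambda-\mu)\cdot\gamma(t)$. We make a second
division into singular and nonsingular cells, this time in the space of
pairs of frequencies. In particular, a cell is singular when
$\lambda-\mu$ is nearly binormal to the curve. The individual integrals
can then be large, and \cite{RWY} bound them by their worst case. We
show instead that many such pairs would produce many \emph{close} pairs
of lattice points, which a classical bound forbids
(\S\ref{sec:pairs}).

On the nonsingular cells we use stationary phase. Two different critical
points give a bilinear exponential sum, for which the large sieve alone
saves nothing. Bourgain and Rudnick \cite{BR} met this obstacle for
analytic surfaces, and overcame it by using a term $x^2y^2$ in the
phase. We use their idea in Appendix~\ref{app:bilinear}, and show in
Appendix~\ref{app:cross} that this term is rarely small for our phases.

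\section{Random eigenfunctions along a curve}

\subsection{The basic setup}
Put $R=\sqrt E$. We lift $\gamma$ to $\R^3$ and denote its Frenet frame
by $\bT,\bN,\bB$, its curvature by $\kappa>0$ and its torsion by $\tau$:
$$
\gamma'=\bT,\qquad\bT'=\kappa\bN,\qquad
\bN'=-\kappa\bT+\tau\bB,\qquad\bB'=-\tau\bN .
$$
Implied constants may depend on $\gamma$ and $\epsilon$. The letters $c$
and $C$ denote small and large positive constants, which may depend on
$\gamma$ and change from line to line. The sphere $S^2$ carries its
invariant probability measure. For a pair of frequencies we always write
$\nu=\lambda-\mu$.

\subsection{A non-degeneracy condition}\label{sec:nondeg}
For $\eta>0$, let $\mathcal E(\eta)$ be the set of $t\in[0,L]$ such that
$$
|\tau(t)|\le\eta,\quad\text{or}\quad
|\bT(s)\times\bT(t)|\le\eta|s-t|\ \text{ for some }s\ne t .
$$

\begin{defn}
The curve is non-degenerate if $\meas\mathcal E(\eta)\ll\eta^a$ for some
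$a>0$.
\end{defn}

Near the diagonal, $|\bT(s)\times\bT(t)|\asymp|s-t|$. Hence the
condition holds if $\tau$ has only simple zeros and the curve traced by
$\pm\bT$ in the projective plane meets itself only transversally, which
is the generic case. For a non-planar analytic curve with finitely many
pairs of parallel tangents, it follows from the {\L}ojasiewicz
inequality. Any arc of the twisted cubic is an example.

\subsection{Lattice points on spheres}
We use four known facts. The first, due to Gauss and Siegel, is that
$R^{1-\epsilon}\ll\Ndim\ll R^{1+\epsilon}$.

The second is equidistribution with a power saving \cite{Duke,DSP,GF}:
there is $0<c_1\le1/2$ such that for every Lipschitz function $\phi$ on
$S^2$,
\begin{equation}\label{eq:duke}
\frac1\Ndim\sum_{\lambda\in\Lambda}\phi(\lambda/R)
=\int_{S^2}\phi+O\big(R^{-c_1}\|\phi\|_{\rm Lip}\big).
\end{equation}

The third is that for $0<h<2E$ the number of pairs with
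$|\lambda-\mu|^2=2h$ is $O(E^\epsilon\gcd(E,h)^{1/2})$. This follows
from Pall's formula \cite{Pall}; see \cite{BRS,RWY}. Summing over $h$
gives, for all $\rho>0$,
\begin{equation}\label{eq:close}
\#\{(\lambda,\mu)\in\Lambda^2:0<|\lambda-\mu|\le\rho\}\ll\rho^2R^\epsilon .
\end{equation}

The fourth is the bound $O(\Ndim^{11/3+\epsilon})$ of Benatar and
Maffucci \cite{BM} for the number of solutions of
$\lambda_1+\dots+\lambda_6=0$ in $\Lambda$. Equivalently,
\begin{equation}\label{eq:six}
\int_{\TT^3}u(x)^6dx\ll R^{-7/3+\epsilon}.
\end{equation}

\subsection{The two-point functions}
Let $X_0(t)=f(\gamma(t))$. Since $\Lambda$ is invariant under signed
permutations, $X_0'(t)$ has variance $\alpha^2$, where
$\alpha=2\pi R/\sqrt3$. Put $X_1=X_0'/\alpha$. For each $t$, the
variables $X_0(t)$ and $X_1(t)$ are independent standard Gaussians. With
$p_j(\lambda,t)=(i\sqrt3\,\lambda\cdot\bT(t)/R)^j$, the covariances are
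\begin{equation}\label{eq:rjk}
r_{jk}(s,t)=\E(X_j(s)X_k(t))=\frac1\Ndim\sum_{\lambda\in\Lambda}
p_j(\lambda,s)\overline{p_k(\lambda,t)}\,
e\big(\lambda\cdot(\gamma(s)-\gamma(t))\big)
\end{equation}
for $j,k\in\{0,1\}$. We write $r=(r_{jk})$ and
$\varrho=(\sum r_{jk}^2)^{1/2}$. Then $\varrho\le2$, and $\varrho$ has
Lipschitz constant $O(R)$.

The local model is the stationary Gaussian process with covariance
$\sin z/z$. The corresponding matrix $g=(g_{jk})$ is
$$
g_{jk}(z)=\frac12\int_{-1}^1(i\sqrt3v)^j(-i\sqrt3v)^ke^{ivz}dv
\ll\frac1{1+|z|},
$$
and Plancherel's theorem gives
\begin{equation}\label{eq:mjk}
m_{jk}:=\frac1{2\pi}\int_\R g_{jk}^2=\frac14\int_{-1}^1(3v^2)^{j+k}dv .
\end{equation}
Put $\delta_0=c_1/4$ and
$$
\D=\{(s,t)\in[0,L]^2:|s-t|\le R^{-1+\delta_0}\}.
$$

\begin{lemma}\label{lem:local}
On $\D$ we have $r(s,t)=g(2\pi R(s-t))+O(R^{-3\delta_0})$. For every
homogeneous polynomial $P$ of degree at least two,
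$$
\iint_\D P(r)=\frac L{2\pi R}\int_\R P(g(z))\,dz+O_P(R^{-1-\delta_0}).
$$
\end{lemma}
\begin{proof}
In \eqref{eq:rjk}, replace $\gamma(s)-\gamma(t)$ by $(s-t)\bT(t)$ and
$\bT(s)$ by $\bT(t)$. The error is $O(R^{-1+2\delta_0})$. Now apply
\eqref{eq:duke} to a function of Lipschitz norm $O(R^{\delta_0})$, and
recall that $x\cdot\bT(t)$ is uniform on $[-1,1]$ when $x$ is uniform on
$S^2$. This proves the first claim. The second follows on integrating,
since $P(g(z))\ll(1+|z|)^{-2}$.
\end{proof}

\section{A formula for the variance}

\subsection{The Hermite expansion}
For an interval $I\subset[0,L]$, let $Z^v(I)$ be the number of solutions
of $X_0(t)=v$ in $I$, and put $Z(I)=Z^0(I)$. The next lemma is a
standard argument, see \cite[Chapter 3]{AW}.

\begin{lemma}\label{lem:moments}
If $|I|\le1/R$ then $\E(Z^v(I)^4)\ll1$, uniformly in $v$.
\end{lemma}
\begin{proof}
If $Z^v(I)\ge12m$, then one of $m$ equal subintervals of $I$ contains
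$12$ solutions. By Rolle's theorem,
$|X_0-v|\le(mR)^{-12}\sup_I|X_0^{(12)}|$ at its left endpoint. The
supremum has mean $O(R^{12})$, so it exceeds $m^6R^{12}$ with
probability $O(m^{-6})$. At a given point, $|X_0-v|\le m^{-6}$ with
probability $O(m^{-6})$. Hence $Z^v(I)\ge12m$ has probability
$O(m^{-5})$.
\end{proof}

Almost surely the zeros of $X_0$ are simple and avoid the endpoints of
$I$. Therefore, as $\eta\to0$,
$$
\frac\alpha{2\eta}\int_I\mathbf 1_{|X_0|<\eta}|X_1|\,dt
=\frac1{2\eta}\int_{-\eta}^\eta Z^v(I)\,dv\longrightarrow Z(I)
$$
almost surely, and in $L^2$ by the lemma. Expanding the integrand in
Hermite polynomials, as in \cite{KL,RoW}, gives the orthogonal
decomposition
$$
Z(I)=\sum_{q\ge0}Z_q(I),\qquad Z_q(I)=\alpha\int_IF_q(X_0(t),X_1(t))\,dt .
$$
Here
$$
F_q(x,y)=\sum_{j+k=q}\frac{H_j(0)}{j!\sqrt{2\pi}}\,b_kH_j(x)H_k(y),
\qquad\text{where}\quad|y|=\sum_kb_kH_k(y).
$$
The odd terms vanish, $F_0=1/\pi$, and $F_2=(y^2-x^2)/2\pi$. We omit $I$
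when $I=[0,L]$.

Since $H_j(0)^2\le j!$ and $\sum k!\,b_k^2=1$, each $F_q$ has Gaussian
$L^2$ norm at most one. By Mehler's formula,
\begin{equation}\label{eq:Pq}
\E(Z_q(I)Z_q(I'))=\alpha^2\iint_{I\times I'}P_q(r),\qquad
|P_q(r)|\le\varrho^q,
\end{equation}
where $P_q$ is a universal homogeneous polynomial of degree $q$. In
particular,
\begin{equation}\label{eq:Z2}
\var(Z_2)=\frac{2E}3\iint(r_{00}^2-r_{01}^2-r_{10}^2+r_{11}^2).
\end{equation}

\subsection{Singular squares}
Divide $[0,L]$ into equal intervals $I$ of length at most $1/R$. We take
their number to be $\lceil C_0R\rceil$, with $C_0$ so large that
$\varrho$ varies by at most $1/4$ on each square $I\times I'$.

\begin{defn}
A square $I\times I'$ is singular if $\varrho>1/2$ at one of its points.
\end{defn}

Put $Z_{>Q}(I)=\sum_{q>Q}Z_q(I)$ and $\theta_Q=\max_I\var(Z_{>Q}(I))$.
By Lemma~\ref{lem:moments}, $\theta_Q\ll1$.

\begin{lemma}\label{lem:squares}
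For $p\in\{2,4\}$ and $Q\ge p-1$, uniformly in $Q$,
$$
\var(Z_{>Q})\ll(\theta_Q+2^{-Q})\,E\iint\varrho^p .
$$
\end{lemma}
\begin{proof}
The variance is the sum over all squares of the covariance of
$Z_{>Q}(I)$ and $Z_{>Q}(I')$. On a singular square $\varrho>1/4$
everywhere, so there are $O(E\iint\varrho^p)$ such squares. Each
contributes at most $\theta_Q$, by Cauchy--Schwarz. On the other squares
we use \eqref{eq:Pq} and $\sum_{q>Q}\varrho^q\ll2^{-Q}\varrho^p$.
\end{proof}

\begin{lemma}\label{lem:theta}
We have $\lim_{Q\to\infty}\limsup_{E\to\infty}\theta_Q=0$.
\end{lemma}
\begin{proof}
For each $E$ choose one of the intervals $I$, with left endpoint $t_E$.
The processes $z\mapsto X_0(t_E+z/2\pi R)$ have derivatives of bounded
variance, so they are tight in $C^1$. By Lemma~\ref{lem:local} they
converge in law to the process with covariance $\sin z/z$, on an
interval of limiting length $2\pi L/C_0$. The number of zeros is almost
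surely continuous at the limit process. By Lemma~\ref{lem:moments},
$\var(Z(I))$ therefore tends to the variance of the limiting count. By
\eqref{eq:Pq} the same holds for each $\var(Z_q(I))$. Thus
$\var(Z_{>Q}(I))$ tends to the tail of a fixed convergent series,
whichever intervals were chosen.
\end{proof}

\section{The asymptotics of the variance and the limit law}

\subsection{Three estimates}
We deduce both theorems from the following propositions. They are proved
in \S\ref{sec:pairs}, \S\ref{sec:second} and \S\ref{sec:fourth}
respectively.

\begin{proposition}\label{prop:upper}
For every smooth curve with nowhere vanishing curvature,
$\iint\varrho^2\ll R^{-1+\epsilon}$.
\end{proposition}

Define
$$
d_{jk}(s,t)=\int_{S^2}\big(3(x\cdot\bT(s))^2\big)^j
\big(3(x\cdot\bT(t))^2\big)^kdx,
$$
and let $\mathcal G$ be the Hermitian matrix
$$
\mathcal G(\lambda,\mu)=\int_0^L
\big(p_1(\lambda,t)\overline{p_1(\mu,t)}-1\big)\,e(\nu\cdot\gamma(t))\,dt,
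\qquad\lambda,\mu\in\Lambda .
$$

\begin{proposition}\label{prop:second}
Let $\gamma$ be non-degenerate.

i) For every smooth $\psi$ on $[0,L]^2$,
$$
\iint\psi\,r_{jk}^2=\frac{m_{jk}}R\int_0^L\psi(t,t)\,dt
+\frac1\Ndim\iint\psi\,d_{jk}+O\big(R^{-1-c}\|\psi\|_{C^{10}}\big).
$$

ii) The operator norm of $\mathcal G$ is $O(R^{1/2-c})$.
\end{proposition}

\begin{proposition}\label{prop:fourth}
If $\gamma$ is non-degenerate then
$\iint_{[0,L]^2\setminus\D}\varrho^4\ll R^{-1-c}$.
\end{proposition}

Theorem~\ref{thm:upper} follows at once from
Proposition~\ref{prop:upper} and Lemma~\ref{lem:squares} with $Q=1$,
$p=2$. We turn to Theorem~\ref{thm:main}.

\subsection{The variance}
Put
\begin{equation}\label{eq:c0}
v_q=\frac{2\pi}3\int_\R P_q(g(z))\,dz,\qquad c_0=\sum_{q\ge2}v_q .
\end{equation}
A direct computation gives
\begin{align*}
m_{00}-m_{01}-m_{10}+m_{11}&=\tfrac12-\tfrac12-\tfrac12+\tfrac9{10}=\tfrac25,\\
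d_{00}-d_{01}-d_{10}+d_{11}&=\tfrac25\big(3(\bT(s)\cdot\bT(t))^2-1\big).
\end{align*}
Hence $v_2=4/15$, and by \eqref{eq:Z2} and
Proposition~\ref{prop:second}(i),
$$
\var(Z_2)=v_2LR+\frac4{15}\mathcal I(\gamma)\frac E\Ndim+O(R^{1-c}).
$$

For fixed $q\ge4$, Lemma~\ref{lem:local}, \eqref{eq:Pq} and
Proposition~\ref{prop:fourth} give $\var(Z_q)=v_qLR+o(R)$. In particular
$v_q\ge0$. They also give $\iint\varrho^4\ll1/R$, so by
Lemma~\ref{lem:squares},
\begin{equation}\label{eq:tail}
\var(Z_{>Q})\ll(\theta_Q+2^{-Q})R,\qquad Q\ge3 .
\end{equation}
Taking $Q=3$ shows that the series \eqref{eq:c0} converges, and clearly
$c_0\ge4/15$. Now let $E\to\infty$ and then $Q\to\infty$, using
Lemma~\ref{lem:theta}. This proves the formula for $\var(Z)$.

\subsection{The limit law}
Let $\sigma^2=\var(Z)$, so that $\sigma^2\gg R$. By \eqref{eq:tail} and
Lemma~\ref{lem:theta}, it suffices to show that for fixed $Q$ the vector
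$(Z_2,Z_4,\dots,Z_Q)/\sigma$ is asymptotically Gaussian, along any
subsequence on which its variances converge. We use the theorems of
Nualart--Peccati and Peccati--Tudor
\cite[Theorems 5.2.7 and 6.2.3]{NP}. They say that this holds if, for
each $q$ and each $1\le p<q$, the $p$-th contraction with itself of the
symmetric tensor representing $Z_q$ has norm $o(\sigma^2)$.

For $q=2$ we have
$$
Z_2=\frac R{\sqrt3\,\Ndim}\sum_{\lambda,\mu}
\mathcal G(\lambda,\mu)a_\lambda\overline{a_\mu}.
$$
This quadratic form has Hilbert--Schmidt norm $O(\sigma)$. By
Proposition~\ref{prop:second}(ii), its operator norm is $o(\sigma)$. The
norm of the contraction is at most the product of the two.

For $q\ge4$ we may assume $q-p\ge2$. The squared norm of the contraction
is bounded by a constant times
$$
R^4\int_{[0,L]^4}\varrho(t_1,t_2)^p\varrho(t_3,t_4)^p
\varrho(t_1,t_3)^{q-p}\varrho(t_2,t_4)^{q-p}
\ll_qR^4\|\mathcal K_1\|_{HS}^2\|\mathcal K_2\|^2,
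$$
where $\mathcal K_j$ is the operator on $L^2[0,L]$ with kernel
$\varrho^j$. Proposition~\ref{prop:upper} gives
$\|\mathcal K_1\|_{HS}^2\ll R^{-1+\epsilon}$. Using Schur's test on $\D$
and Proposition~\ref{prop:fourth} outside $\D$, we get
$$
\|\mathcal K_2\|\ll R^{-1+\delta_0}+R^{-1/2-c}.
$$
So the squared norm is $O(R^{2-c})=o(\sigma^4)$. This proves
Theorem~\ref{thm:main}. \qed

\section{Counting pairs of frequencies}\label{sec:pairs}

\subsection{Oscillatory integrals}
For $|\nu|\le2R$ put
$$
\Omega_\nu(t)=\max\big(1,\ |\nu\cdot\gamma'(t)|,\
|\nu\cdot\gamma''(t)|^{1/2},\ |\nu\cdot\gamma'''(t)|^{1/3}\big),
\qquad J(\nu)=\int_0^L\frac{dt}{\Omega_\nu(t)} .
$$

\begin{lemma}\label{lem:osc}
For $\psi\in C^1[0,L]$ and $w,\sigma\ge1$,
\begin{gather}
\Big|\int_0^L\psi(t)e(\nu\cdot\gamma(t))\,dt\Big|^2
\ll R^\epsilon\|\psi\|_{C^1}^2J(\nu),\label{eq:osc}\\
\meas\{t:|\nu\cdot\gamma'(t)|\le w,\ |\nu\cdot\gamma''(t)|\ge\sigma\}
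\ll R^\epsilon w/\sigma .\label{eq:sublevel}
\end{gather}
\end{lemma}
\begin{proof}
Cut $[0,L]$ into intervals of length at most $R^{-\epsilon}$. On each of
them, $\nu\cdot\gamma$ agrees up to $O(R^{-1})$ in $C^3$ with a Taylor
polynomial $P$ of degree $O_\epsilon(1)$. Since $P'$ has $O_\epsilon(1)$
intervals of monotonicity, \eqref{eq:sublevel} follows.

Cut further into $O_\epsilon(\log R)$ intervals $I$ with the following
properties: $P'$ is monotone on $I$; $\Omega_\nu\asymp w$ on $I$ for a
dyadic $w$; and either $w=1$ or $|P^{(j)}|\ge w^j$ throughout $I$ for
one $j\in\{1,2,3\}$. By van der Corput's lemma, the integral over $I$ is
$$
\ll\|\psi\|_{C^1}\min(|I|,1/w)\le\|\psi\|_{C^1}(|I|/w)^{1/2}.
$$
Summing with Cauchy--Schwarz gives \eqref{eq:osc}.
\end{proof}

\subsection{Close pairs in binormal directions}
We first improve \eqref{eq:close} for pairs that point along the
binormal.

\begin{lemma}\label{lem:binormal}
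Let $1/R\le\eta\le1$ and $\rho\le\eta R$. The number of pairs with
$0<|\nu|\le\rho$ for which $\nu/|\nu|$ is within $\eta$ of $\pm\bB(t)$
for some $t$ is
$$
\ll R^\epsilon(\eta^{-1/2}R+\eta^{1/2}\rho^2).
$$
\end{lemma}
\begin{proof}
We may assume that $\eta$ is small. We claim that for each unit vector
$v$, the set $\{\bB(t):|\bB(t)\cdot v|\ll\eta\}$ is covered by
$O(R^\epsilon)$ balls of radius $O(\eta^{1/2})$.

If $|\bB\cdot v|\ll\eta$ and $|\bN\cdot v|\le2\eta^{1/2}$ at some $t$,
then $|(\bN\cdot v)'|\gg1$ on a neighbourhood of $t$ of fixed size. So
these $t$ lie in $O(1)$ intervals of length $O(\eta^{1/2})$. For the
remaining $t$, approximate $\tau$ and $\bN\cdot v$ by Taylor polynomials
as above. This covers them by $O(R^\epsilon)$ intervals, on each of
which $|\bN\cdot v|\ge\eta^{1/2}$ and $\tau$ is within $O(R^{-2})$ of a
function of constant sign. For $t,t'$ in one such interval,
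$$
|(\bB(t)-\bB(t'))\cdot v|=\Big|\int_t^{t'}\tau\,\bN\cdot v\Big|
\ge\eta^{1/2}|\bB(t)-\bB(t')|-O(R^{-2}).
$$
The claim follows.

Now partition $\R^3$ into cubes $\mathfrak q$ of side $\eta^{1/2}\rho$,
and let $n_{\mathfrak q}=\#(\Lambda\cap\mathfrak q)$. Join two cubes if
they contain the two members of a pair that we are counting. Fix a point
$Rv\in\Lambda\cap\mathfrak q$. If $\lambda\in\mathfrak q$, then
$\nu\cdot\lambda=|\nu|^2/2$ gives $\nu\cdot v\ll\eta|\nu|$. By the
claim, $\nu$ lies in one of $O(R^\epsilon)$ cylinders of length $2\rho$
and radius $O(\eta^{1/2}\rho)$, which depend only on $\mathfrak q$. So
each cube is joined to $O(R^\epsilon\eta^{-1/2})$ cubes, and the number
of pairs is $\ll R^\epsilon\eta^{-1/2}\sum n_{\mathfrak q}^2$. Finally,
$\sum n_{\mathfrak q}^2\ll\Ndim+\eta\rho^2R^\epsilon$ by
\eqref{eq:close}.
\end{proof}

\subsection{Pairs in a moving box}
For $1\le w\le\sigma$ let
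$$
N(t;w,\sigma)=\#\{(\lambda,\mu)\in\Lambda^2:
|\nu\cdot\gamma'(t)|\le w,\ |\nu\cdot\gamma''(t)|\le\sigma\}.
$$

\begin{lemma}\label{lem:box}
i) For each $t$, $N(t;w,\sigma)\ll R^{1+\epsilon}\sigma$.

ii) $\int_0^LN(t;w,\sigma)\,dt\ll R^{1+\epsilon}w$.

iii) If $1\le K\le w\le\sigma\le R/K$, then
$\int_0^LN(t;w,\sigma)\,dt\ll R^{1+\epsilon}wK^{-1/8}$.
\end{lemma}
\begin{proof}
Fix $t$, and sort the frequencies into classes according to the integer
parts of $\lambda\cdot\gamma'/w$ and $\lambda\cdot\gamma''/\sigma$ and
the sign of $\lambda\cdot\bB$. In a pair counted by $N$, the class of
one member leaves $O(1)$ choices for the class of the other. By
Cauchy--Schwarz,
$$
N(t;w,\sigma)\ll\Ndim+N^*(t),
$$
where $N^*(t)$ counts pairs $\lambda\ne\mu$ in the same class. For such
a pair the signs agree, so
$$
(\nu\cdot\bB)^2\le|(\lambda\cdot\bB)^2-(\mu\cdot\bB)^2|
\le2R(|\nu\cdot\bT|+|\nu\cdot\bN|),
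$$
where we used $|\lambda|=|\mu|=R$. Hence
\begin{equation}\label{eq:short}
|\nu|^2\ll R\,(w+|\nu\cdot\gamma''(t)|).
\end{equation}
Together with \eqref{eq:close} this proves (i).

Split $\int N^*$ into $O(\log^2R)$ parts, in which $|\nu|\asymp\rho$ and
$w+|\nu\cdot\gamma''(t)|\asymp\sigma'$ for dyadic $\rho$ and $\sigma'$.
By \eqref{eq:short}, $\rho^2\ll R\sigma'$. A given pair occurs in a
given part for a set of $t$ of measure $O(R^\epsilon w/\sigma')$. This
is trivial if $\sigma'\asymp w$, and follows from \eqref{eq:sublevel}
otherwise. By \eqref{eq:close}, at most $O(R^{1+\epsilon}\sigma')$ pairs
occur in this part. This proves (ii).

For (iii) we may assume that $K$ is large, and we must save $K^{-1/8}$
in the last count. If $\rho^2\le K^{-1/2}R\sigma'$, then
\eqref{eq:close} does so. Otherwise, as $\sigma'\ll R/K$,
$$
\sigma'/\rho\ll K^{-1/4},\qquad\rho/R\ll K^{-1/2}.
$$
Thus Lemma~\ref{lem:binormal} applies with $\eta\asymp K^{-1/4}$. It
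bounds the number of pairs by
$O(R^{1+\epsilon}(K^{1/8}+K^{-1/8}\sigma'))$, which suffices because
$\sigma'\gg K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By \eqref{eq:rjk} and \eqref{eq:osc},
$\iint\varrho^2\ll R^\epsilon\Ndim^{-2}\sum_{\lambda,\mu}J(\nu)$.
Summing over dyadic $w\ll R$ and using Lemma~\ref{lem:box}(ii),
\[
\sum_{\lambda,\mu}J(\nu)\ll\sum_w\frac1w\int_0^LN(t;w,w^2)\,dt
\ll R^{1+\epsilon}.\qedhere
\]
\end{proof}

\subsection{The contribution of a sparse set of pairs}

\begin{lemma}\label{lem:sparse}
Let $\gamma$ be non-degenerate. For each $\delta>0$ there is $\delta'>0$
such that, for any set $\mathcal P$ of $O(R^{2-\delta})$ pairs of
distinct frequencies,
$$
\sum_{(\lambda,\mu)\in\mathcal P}J(\nu)\ll_\delta R^{1-\delta'}.
$$
\end{lemma}
\begin{proof}
Let $A=3/a$, with $a$ as in \S\ref{sec:nondeg}. Let $K$ be a fixed
positive power of $R$ with $K\le R^{\delta/2}$ and $K^{2A+6}\le R^{1/2}$.
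We cover the range of integration in $J(\nu)$ by three sets.

The first is where $\Omega_\nu\ge R/2K$ or $|\nu\cdot\gamma''|\ge R/K$.
By \eqref{eq:sublevel}, applied with dyadic $w$, it contributes
$O(KR^{-1+\epsilon})$ to each $J(\nu)$. Its total contribution is
$O(R^{1-\delta/2+\epsilon})$.

The second is where $K<\Omega_\nu<R/2K$ and $|\nu\cdot\gamma''|<R/K$.
By Lemma~\ref{lem:box}(iii), with $\sigma=R/K$ and dyadic $w$, its total
contribution is $O(R^{1+\epsilon}K^{-1/8})$.

The third is where $\Omega_\nu\le K$. If $|\tau(t)|>K^{-A}$, then
$|\nu|\ll K^{A+3}$, because
$\det(\gamma',\gamma'',\gamma''')=\kappa^2\tau$. By \eqref{eq:close}
there are only $O(R^{1/2+\epsilon})$ such pairs. The remaining $t$ form
a set of measure $O(K^{-3})$. By Lemma~\ref{lem:box}(i) with $w=K$ and
$\sigma=K^2$, they contribute $O(R^{1+\epsilon}/K)$.
\end{proof}

\section{The second moment of the two-point function}\label{sec:second}

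In this section we prove Proposition~\ref{prop:second}.

\subsection{Critical points}
For $x,y\in S^2$ put $n=x-y$. If $(x,y)$ is uniformly distributed, then
$n$ has density $1/(8\pi|n|)$ in the ball of radius $2$. Its direction
$\hat n$ is uniform, and given $\hat n$ the point $x$ has a bounded
density on $S^2$.

The \emph{critical points} of $(x,y)$ are the solutions $t_i=t_i(n)$ of
$n\cdot\gamma'(t)=0$. Where $n\cdot\gamma''(t_i)\ne0$, the function
$h_i(n)=n\cdot\gamma(t_i(n))$ is smooth and homogeneous of degree one,
and
\begin{equation}\label{eq:hess}
\nabla t_i=-\frac{\bT(t_i)}{n\cdot\gamma''(t_i)},\qquad
\nabla h_i=\gamma(t_i),\qquad
\nabla^2h_i=-\frac{\bT(t_i)\otimes\bT(t_i)}{n\cdot\gamma''(t_i)} .
\end{equation}

We need a measure of the nonlinearity of a phase $\Phi(x,y)$. Suppose
that its mixed Hessian $A=(\partial_{x_j}\partial_{y_k}\Phi)$ at
$(x_0,y_0)$ is invertible, where we use normal coordinates centred at
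$x_0$ and $y_0$. Put
\begin{gather*}
\Psi(x,y)=\Phi(x,y)-\Phi(x,y_0)-\Phi(x_0,y)+\Phi(x_0,y_0),\\
\xi=(A^T)^{-1}\nabla_y\Psi(x,y_0),\qquad\zeta=\nabla_x\Psi(x_0,y).
\end{gather*}
Then $\xi$ and $\zeta$ are local coordinates for $x$ and $y$. The
function $\Psi-\xi\cdot\zeta$ vanishes together with its first
derivatives when $\xi=0$, and also when $\zeta=0$. Hence
\begin{equation}\label{eq:normal}
\Psi=\xi\cdot\zeta+S(\xi,\zeta)+O((|\xi|+|\zeta|)^5),
\end{equation}
where $S$ is a quadratic form in each of $\xi$ and $\zeta$. Up to
normalization, $S$ is the tensor known in optimal transport as the
\emph{cross-curvature} \cite{KM}.

\begin{defn}
A pair $(x,y)$ is $M$-regular if the following hold.
\begin{enumerate}
\item $|n\cdot\gamma'|+|n\cdot\gamma''|\ge1/M$ on $[0,L]$, and
$|n\cdot\gamma'|\ge1/M$ at $0$ and $L$.
\item $|x\cdot\bB(t_i)|\ge1/M$ and $|y\cdot\bB(t_i)|\ge1/M$ for all $i$.
\item $|\bT(t_i)\times\bT(t_l)|\ge1/M$ for $i\ne l$.
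\item For $i\ne l$, the cross-curvature of $h_i(x-y)-h_l(x-y)$ at
$(x,y)$ has norm at least $1/M$.
\end{enumerate}
\end{defn}

By (1), $|n|\gg1/M$, the critical points are $\gg1/M$ apart, and any
fixed number of derivatives of $t_i$ and $h_i$ are $O(M^C)$. By (3) and
\eqref{eq:hess}, the form $\nabla^2(h_i-h_l)$ is invertible on
$n^\perp$, with inverse $O(M^C)$. The projections of $x^\perp$ and
$y^\perp$ to $n^\perp$ have determinant $|n|/2$. So the mixed Hessian of
$h_i(x-y)-h_l(x-y)$ also has inverse $O(M^C)$, and (4) makes sense.

The next lemma is proved in Appendix~\ref{app:cross}.

\begin{lemma}\label{lem:regular}
If $\gamma$ is non-degenerate, the pairs that are not $M$-regular form a
set of measure $O(M^{-c})$ in $S^2\times S^2$.
\end{lemma}

\subsection{Singular cells}
Let $M=R^\delta$ and $\Delta=M^{-C_1}$. We first choose $C_1$ large
compared with the exponents in the bounds $O(M^C)$ below, which do not
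depend on it. We then choose $\delta>0$ small enough.

Partition $S^2$ into $O(\Delta^{-2})$ cells of diameter $\asymp\Delta$,
by projecting a square grid from the faces of a cube. By
\eqref{eq:duke}, each cell $U$ satisfies
\begin{equation}\label{eq:cell}
\#\{\lambda\in\Lambda:\lambda/R\in U\}
=\Ndim\big(\meas U+O(R^{-c_1/2})\big).
\end{equation}

\begin{defn}
A product of cells $U\times V$ is singular if it contains a pair that is
not $M$-regular.
\end{defn}

Every pair within $O(\Delta)$ of an $(M/2)$-regular pair is $M$-regular.
So a singular product contains no $(M/2)$-regular pair. By
Lemma~\ref{lem:regular}, the singular products have total measure
$O(M^{-c})$.

Call $\lambda$ \emph{crowded} if more than $1/\Delta$ other frequencies
lie within distance $R^{1/2}$ of it. By \eqref{eq:close} there are
$O(\Delta R^{1+\epsilon})$ crowded frequencies. The others can be
divided into $O(1/\Delta)$ sets, each of which is $R^{1/2}$-separated.

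Call $(\lambda,\mu)$ \emph{good} if neither member is crowded and
$(x,y)=(\lambda/R,\mu/R)$ lies in a nonsingular product. A good pair has
$\lambda\ne\mu$. By \eqref{eq:cell}, all but $O(R^{2-c})$ pairs are
good, and Lemma~\ref{lem:sparse} gives
\begin{equation}\label{eq:bad}
\sum_{\substack{(\lambda,\mu)\text{ not good}\\ \lambda\ne\mu}}J(\nu)
\ll R^{1-c}.
\end{equation}
The good pairs $(x,y)$ form a disjoint union of $O(\Delta^{-6})$
\emph{blocks} $X\times Y$. Each block lies in a nonsingular product, and
$X$ and $Y$ are $R^{-1/2}$-separated. In particular $\#X,\#Y\ll R$. The
following bound is proved in Appendix~\ref{app:bilinear}.

\begin{lemma}\label{lem:bilinear}
Let $X\times Y$ be a block, and let $\Phi(x,y)$ be either $h_i(x-y)$ or
$h_i(x-y)-h_l(x-y)$ with $i\ne l$. If $|a_x|,|b_y|\le1$, then
$$
\sum_{x\in X}\sum_{y\in Y}a_xb_y\,e(R\Phi(x,y))\ll M^CR^{2-1/50}.
$$
\end{lemma}

For a good pair, the method of stationary phase gives
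\begin{multline}\label{eq:stat}
\int_0^L\phi(t)e(\nu\cdot\gamma(t))\,dt\\
=R^{-1/2}\sum_i\frac{\phi(t_i)\,e(\pm1/8)}{|n\cdot\gamma''(t_i)|^{1/2}}\,
e(Rh_i(n))+O\big(M^CR^{-1}\|\phi\|_{C^3}\big),
\end{multline}
where the sign is that of $n\cdot\gamma''(t_i)$.

\subsection{Proof of Proposition~\ref{prop:second}(i)}
Extend $\psi$ to a periodic function and expand it in a Fourier series.
This reduces us to $\psi=\psi_1(s)\psi_2(t)$ with
$\|\psi_1\|_{C^3},\|\psi_2\|_{C^3}\le1$. By \eqref{eq:rjk},
$\Ndim^2\iint\psi\,r_{jk}^2$ is the sum over $\lambda,\mu$ of
$$
\int\psi_1(s)p_j(\lambda,s)\overline{p_j(\mu,s)}e(\nu\cdot\gamma(s))\,ds
\int\psi_2(t)\overline{p_k(\lambda,t)}p_k(\mu,t)e(-\nu\cdot\gamma(t))\,dt .
$$
We evaluate this sum up to $O(R^{1-c})$.

By \eqref{eq:duke}, the terms $\lambda=\mu$ give
$\Ndim\iint\psi\,d_{jk}+O(R^{1-c})$. The other pairs that are not good
are negligible, by \eqref{eq:osc} and \eqref{eq:bad}. For the good pairs
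we insert \eqref{eq:stat}. Its error terms contribute
$O(M^CR^{1/2+\epsilon})$ in all, and we are left with a sum over two
critical points $t_i,t_l$.

Consider first the terms with $i\ne l$. On each block, replace the
factor in front of $e(R(h_i-h_l))$ by its value at one point. The total
error is $O(M^C\Delta R^{1+\epsilon})$. By Lemma~\ref{lem:bilinear},
what remains is $O(\Delta^{-6}M^CR^{1-1/50})$. Both bounds are
$O(R^{1-c})$, by the choice of $C_1$ and $\delta$.

At a critical point $x\cdot\bT=y\cdot\bT$. So the terms with $i=l$ give
the sum of $R^{-1}\Theta(x,y)$ over the good pairs, where
$$
\Theta(x,y)=\sum_i
\frac{\psi(t_i,t_i)\big(3(x\cdot\bT(t_i))^2\big)^{j+k}}
{|n\cdot\gamma''(t_i)|}.
$$
On a nonsingular product, $\Theta$ and its gradient are $O(M^C)$. We may
therefore restore the crowded points and use \eqref{eq:cell}. Up to
$O(R^{1-c})$, the sum is $\Ndim^2/R$ times the integral of $\Theta$ over
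the nonsingular products.

We now extend this integral to $S^2\times S^2$. For bounded $G$, the
coarea formula gives
$$
\iint\sum_i\frac{G(x,y,t_i)}{|n\cdot\gamma''(t_i)|}\,dx\,dy
=\int_0^L\!\iint G(x,y,t)\,\boldsymbol\delta(n\cdot\bT(t))\,dx\,dy\,dt,
$$
where $\boldsymbol\delta$ is the Dirac mass. Since $n$ has density
$O(1/|n|)$, the critical points with $|n\cdot\gamma''|\le\eta$
contribute $O(\eta^{1/2})$ in absolute value. The others are $\gg\eta$
apart, so they contribute $O(\eta^{-2})$ to $\Theta$ at each point.
Taking for $\eta$ a small negative power of $M$, we see that the
singular products contribute $O(M^{-c})$. Finally, $x\cdot\bT$ and
$y\cdot\bT$ are independent and uniform on $[-1,1]$, so by
\eqref{eq:mjk},
$$
\iint\Theta\,dx\,dy=m_{jk}\int_0^L\psi(t,t)\,dt .
$$
Dividing by $\Ndim^2\gg R^{2-\epsilon}$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:second}(ii)}
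The diagonal of $\mathcal G$ has norm $O(1)$. By \eqref{eq:bad}, the
other entries at pairs that are not good form a matrix of
Hilbert--Schmidt norm $O(R^{1/2-c})$. The same holds for the errors made
by inserting \eqref{eq:stat} and replacing the amplitudes by constants
on each block. We are left with $O(M\Delta^{-6})$ matrices, each of
which is a scalar $O(M^CR^{-1/2})$ times
$$
G=\big(e(Rh_i(x-y))\big)_{x\in X,\,y\in Y}.
$$
Now
$$
\|G\|^4\le\operatorname{tr}\big((GG^*)^2\big)
\le\sum_{x',y'}\Big|\sum_{x,y}
\overline{G(x,y')}\,G(x,y)\,\overline{G(x',y)}\Big|
\ll M^CR^{4-1/50}
$$
by Lemma~\ref{lem:bilinear}. So these matrices contribute
$O(\Delta^{-6}M^CR^{1/2-1/200})$, which is $O(R^{1/2-c})$. \qed

\section{Bounding the fourth moment away from the diagonal}
\label{sec:fourth}

We now prove Proposition~\ref{prop:fourth}. Fix a small $\eta>0$ and put
$$
\mathcal A=\{(s,t):|\bT(s)\times\bT(t)|\le R^{-\eta}\}.
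$$
This set contains $\D$ for large $R$.

\subsection{The contribution of $\mathcal A\setminus\D$}
Let $\psi=\chi(R^{2\eta}|\bT(s)\times\bT(t)|^2)$, where $\chi\ge0$ is
smooth, compactly supported and equal to $1$ on $[0,1]$. Since the
curvature does not vanish, the support of $\psi$ has area
$O(R^{-\eta})$. For $\eta$ small enough,
Proposition~\ref{prop:second}(i) gives
$$
\iint\psi\varrho^2=\frac LR\sum_{j,k}m_{jk}+O(R^{-1-c}).
$$
By Lemma~\ref{lem:local}, the same formula holds for
$\iint_\D\varrho^2$. Subtracting,
$$
\iint_{\mathcal A\setminus\D}\varrho^4
\le4\iint_{\mathcal A\setminus\D}\varrho^2\ll R^{-1-c}.
$$

\subsection{The contribution of $\mathcal A^c$}
Each $r_{jk}$ is a linear combination, with bounded coefficients, of the
values at $\gamma(s)-\gamma(t)$ of
$$
u_{\mathbf m}(x)=\frac1\Ndim\sum_{\lambda\in\Lambda}
(\lambda/R)^{\mathbf m}e(\lambda\cdot x),
$$
where $\mathbf m$ is a multi-index of order at most two. Expanding the
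sixth power shows that $\int|u_{\mathbf m}|^6\le\int u^6$. Divide
$\TT^3$ into cubes $\mathfrak q$ of side $\asymp1/R$. As $u_{\mathbf m}$
has degree at most $R$, the Plancherel--P\'olya inequality gives
$$
\sum_{\mathfrak q}\sup_{\mathfrak q}|u_{\mathbf m}|^6
\ll R^3\int_{\TT^3}u^6 .
$$

We can cover $\mathcal A^c$ by $O(R^{2\eta})$ squares of side
$cR^{-\eta}$, on each of which the map $(s,t)\mapsto\gamma(s)-\gamma(t)$
has an inverse with Lipschitz constant $O(R^\eta)$. So the preimage in
$\mathcal A^c$ of a cube $\mathfrak q$ has area $O(R^{-2+4\eta})$. By
\eqref{eq:six},
$$
\iint_{\mathcal A^c}\varrho^6\ll R^{-4/3+4\eta+\epsilon}.
$$
Cauchy--Schwarz and Proposition~\ref{prop:upper} now give
$$
\iint_{\mathcal A^c}\varrho^4\ll R^{-7/6+2\eta+\epsilon},
$$
which proves Proposition~\ref{prop:fourth}. \qed

\appendix

\section{Two bilinear sums}\label{app:bilinear}

We prove Lemma~\ref{lem:bilinear}. Here $F\lesssim G$ means
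$F\ll M^CG$. Terms in a phase that depend on $x$ alone or on $y$ alone
are absorbed into the coefficients without comment.

We use the double large sieve of Bombieri and Iwaniec
\cite[Lemma 2.4]{BI}. Let $p$ and $q$ run over finite multisets in
$\R^k$ with $|p_j|\le P_j$ and $|q_j|\le Q_j$, and let
$|a_p|,|b_q|\le1$. Then
\begin{equation}\label{eq:dls}
\Big|\sum_{p,q}a_pb_q\,e(p\cdot q)\Big|^2
\ll_k\mathcal X\mathcal Y\prod_{j=1}^k(1+P_jQ_j).
\end{equation}
Here $\mathcal X$ counts the pairs $p,p'$ with $|p_j-p_j'|\le1/Q_j$ for
all $j$, and $\mathcal Y$ counts the pairs $q,q'$ with
$|q_j-q_j'|\le1/P_j$ for all $j$.

\subsection{One critical point}
Let $\Phi=h_i(x-y)$. The mixed Hessian has rank one, and we average over
its direction, as in the proof of Marstrand's projection theorem.

Put $D=R^{1/10}$ and $\ell=DR^{-1/2}$. Divide the cells $U\supset X$ and
$V\supset Y$ into subcells of diameter $\asymp\ell$. Each contains
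$O(D^2)$ points of $X$ or $Y$. Consider two subcells with centres
$x_0,y_0$, and put $n_0=x_0-y_0$ and $t_0=t_i(n_0)$. By \eqref{eq:hess},
we may replace $R\Phi$ on their product by
$$
\frac{R\,\big(\bT(t_0)\cdot(x-x_0)\big)\big(\bT(t_0)\cdot(y-y_0)\big)}
{n_0\cdot\gamma''(t_0)},
$$
with an error $\lesssim R\ell^3=R^{-1/5}$ in each term. By
\eqref{eq:dls}, the sum over this product is then
$\lesssim D(\mathcal X\mathcal Y)^{1/2}$. Here $\mathcal X$ counts the
pairs $x,x'$ in the first subcell with
\begin{equation}\label{eq:proj}
|\bT(t_0)\cdot(x-x')|\ll1/(R\ell),
\end{equation}
and $\mathcal Y$ is defined in the same way.

Fix $x_0$ and $x\ne x'$, and put $v=(x-x')/|x-x'|$ and
$\eta=(R\ell|x-x'|)^{-1}$. Note that $\eta\gg D^{-2}>\ell$. We claim
that \eqref{eq:proj} holds for $\lesssim\eta\ell^{-2}$ of the centres
$y_0$. We may assume that $\eta\le M^{-2}$ and that \eqref{eq:proj}
holds for some $y_0$. Since $v\cdot x_0\ll\ell$, condition (2) keeps $v$
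at distance $\gg1/M$ from $\pm\bB(t_0)$. Hence
$|v\cdot\bN(t_0)|\gg1/M$. This persists over the whole range of $t_0$,
which has length $\lesssim\Delta$. So \eqref{eq:proj} confines $t_0$ to
an interval of length $\lesssim\eta$. By \eqref{eq:hess} and (2), the
gradient of $y\mapsto t_i(x_0-y)$ on $V$ has size $\gg1/M$, and it
varies by $\lesssim\Delta$. The claim follows.

Since $X$ is $R^{-1/2}$-separated, the sum of $\eta$ over the pairs
$x\ne x'$ in a subcell is $O(D^2)$. There are also $O(D^2)$ pairs with
$x=x'$. Therefore $\sum_{x_0,y_0}\mathcal X\lesssim\ell^{-4}D^2$, and
likewise for $\mathcal Y$. By Cauchy--Schwarz, the whole sum is
$$
\lesssim\ell^{-4}D^3+R^{2-1/5}\ll R^{2-1/10}.
$$

\subsection{Two critical points}
Let $\Phi=h_i(x-y)-h_l(x-y)$. This time put
$$
\ell=R^{-5/24},\qquad D=\ell R^{1/2}=R^{7/24},\qquad H=R\ell^4=R^{1/6}.
$$
Divide $U$ and $V$ into subcells of diameter $\asymp\ell$. On a product
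of subcells we use the coordinates of \eqref{eq:normal}, which distort
distances by a factor $\lesssim1$. We may replace $R\Phi$ by
$R(\xi\cdot\zeta+S(\xi,\zeta))$, with an error
$\lesssim R\ell^5=R^{-1/24}$ in each term.

By condition (4), there are unit vectors $v,v'\in\R^2$ with
$v\cdot v'\ge1/2$ such that $S_0=S(v,v')$ satisfies $|S_0|\gg1/M$. Write
$$
\xi=sv+s'(v')^\perp,\qquad\zeta=tv'+t'v^\perp,
$$
where $\perp$ is rotation by a right angle. Then
$\xi\cdot\zeta=(v\cdot v')(st+s't')$.

Restrict $s'$ and $t'$ to intervals of length $R^{-1/2}$, with endpoints
$s_*$ and $t_*$. There are $\lesssim D^2$ choices of these intervals. We
may put $s'=s_*$ and $t'=t_*$ in $RS$, with an error
$\lesssim R^{1/2}\ell^3=R^{-1/8}$. The product $R(s'-s_*)(t'-t_*)$ is
bounded, and we remove it by expanding its exponential in a power
series. What remains is a sum
$$
\Sigma=\sum_{s,t}a_sb_t\,
e\big(R\beta st+RS_0(s^2+\beta_1s)(t^2+\beta_2t)\big),
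$$
with $\beta\asymp1$ and $|\beta_1|,|\beta_2|\lesssim\ell$. The variables
run over multisets in an interval of length $\lesssim\ell$ about $0$,
with $\lesssim1$ points in each interval of length $R^{-1/2}$. In all
there are $\lesssim\ell^{-4}D^2=R^2/D^2$ such sums, so it suffices to
show that $\Sigma\lesssim D^2R^{-1/50}$.

Write the phase as $p(s)\cdot q(t)$, where
$$
p(s)=(R\beta s,\ RS_0(s^2+\beta_1s)),\qquad q(t)=(t,\ t^2+\beta_2t).
$$
Two applications of Cauchy--Schwarz give
$$
|\Sigma|^4\lesssim D^4\sum_{s_1,s_2,t_1,t_2}
e\big((p(s_1)-p(s_2))\cdot(q(t_1)-q(t_2))\big).
$$
We apply \eqref{eq:dls} to the last sum. The product over $j$ is
$\lesssim D^2H$. Each quadruple counted by $\mathcal X$ satisfies
$$
|s_1-s_2-s_3+s_4|\lesssim\frac1{R\ell},\qquad
|s_1^2-s_2^2-s_3^2+s_4^2|\lesssim\frac1{R\ell^2}.
$$
The first inequality leaves $\lesssim1$ choices of $s_4$ once
$s_1,s_2,s_3$ are given. Substituting it into the second gives
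$|(s_1-s_2)(s_1-s_3)|\lesssim\ell^2/H$. As $H\le D$, we obtain
$\mathcal X\lesssim D^3H^{-1}\log R$. The same bound holds for
$\mathcal Y$. Hence
$$
|\Sigma|^8\lesssim D^8\cdot D^2H\cdot D^6H^{-2}\log^2R
=D^{16}R^{-1/6}\log^2R,
$$
which is enough. \qed

\section{The measure of the irregular pairs}\label{app:cross}

We prove Lemma~\ref{lem:regular}.

\subsection{The first three conditions}
Let $\eta$ be small. Discard the pairs for which $|n|\le\eta$, those for
which $\hat n$ is within $\eta$ of the curves $\pm\bB$ or of the great
circles $\bT(0)^\perp$ and $\bT(L)^\perp$, and those with a critical
point in $\mathcal E(\eta)$. In the last case $\hat n$ lies in a
Lipschitz image of $\mathcal E(\eta)\times S^1$. So the discarded set
has measure $O(\eta^c)$. On the rest, (1) and (3) hold with parameter
$O(\eta^{-C})$.

The critical points depend only on $\hat n$, and there are
$O(\eta^{-C})$ of them. Given $\hat n$, each of $x$ and $y$ has a
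bounded density. So (2) also holds with parameter $O(\eta^{-C})$, for a
larger $C$, outside a set of measure $O(\eta)$. Thus for any $M_0$,
conditions (1)--(3) with parameter $M_0$ fail on a set of measure
$O(M_0^{-c})$.

\subsection{The cross-curvature}
Fix a direction $\omega$ that occurs as $\hat n$ for a pair satisfying
(1)--(3) with parameter $M_0$. Fix two of its critical points, and put
$h=h_i-h_l$. The pairs with $\hat n=\omega$ are parametrized by the
points $x\in S^2$ with $x\cdot\omega>0$. We show that one component of
the cross-curvature, multiplied by $(x\cdot\omega)^3$, is a polynomial
in $x$ that is not too small.

For $\hat n$ near $\omega$, the point $z=\nabla h(\hat n)$ traces a
surface with unit normal $\hat n$. Let $W=\nabla^2h(\hat n)$, and let
$W^{-1}$ be its inverse on $\hat n^\perp$, extended by zero on $\hat n$.
Both are $O(M_0^C)$ at $\omega$, and $d\hat n=W^{-1}dz$.

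Fix $x$ and let $y$ vary. Put $m=x\cdot\hat n$, so that
$n=2m\hat n$. The Hessian of $h(x-y)$ in normal coordinates at $x$,
evaluated on a tangent vector $b$, is
$$
F=\frac{W(b,b)}{2m}-|b|^2\,z\cdot x .
$$
Up to a constant, the coordinate $\zeta$ of \eqref{eq:normal} is the
projection of $z$ to $x^\perp$. Passing from normal coordinates to $\xi$
changes the Hessian by an affine function of $\zeta$. So if $\zeta$
moves along a straight line with constant velocity $\zeta'$, then
$$
F''=4S(b,\zeta').
$$

Consider such a motion, starting at $\hat n=\omega$, with initial
velocity $z'=v$, where $v\in\omega^\perp$ is a unit eigenvector of $W$.
The acceleration $z''$ is parallel to $x$. Differentiating
$z'\cdot\hat n=0$ gives
$$
z''=-\frac{W^{-1}(v,v)}m\,x .
$$
Hence any smooth function $G$ on the surface satisfies
$$
G''=\nabla^2G(v,v)-\frac{W^{-1}(v,v)}m\,\nabla G\cdot x,
$$
with the intrinsic gradient and Hessian. We apply this to the entries of
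$W$ and of $\hat n$. In particular,
$$
m'=W^{-1}(x,v),\qquad
m''=-\frac{W^{-1}(v,v)W^{-1}(x,x)}m+(\text{a linear form in }x).
$$
Take $b=x\times\omega$. Since $(1/m)''=2m'^2/m^3-m''/m^2$, we find that
$p(x):=8m^3S(b,\zeta')=2m^3F''$ is given by
$$
p(x)=W(b,b)\big(2W^{-1}(x,v)^2+W^{-1}(v,v)W^{-1}(x,x)\big)
+(x\cdot\omega)\,p_1(x),
$$
where $p_1$ is a polynomial of bounded degree.

Evaluate this polynomial at $x=v$. Then $x\cdot\omega=0$ and $b$ is the
other unit eigenvector of $W$, so
$$
|p(v)|=3\,|W(b,b)|\,W^{-1}(v,v)^2\gg M_0^{-C}.
$$
By the Remez inequality, a polynomial of bounded degree that does not
vanish identically on $S^2$ satisfies
$$
\meas\{x\in S^2:|p(x)|\le\eta\max_{S^2}|p|\}\ll\eta^c .
$$
Since $m$, $|b|$ and $|\zeta'|$ are at most one, the norm of $S$ is
$\gg|p(x)|$. So for this $\omega$, and for all $O(M_0^2)$ pairs of
critical points together, condition (4) with parameter $M$ fails on a
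set of $x$ of measure $O(M_0^CM^{-c})$.

Integrating over $\omega$, we conclude that the pairs that are not
$M$-regular have measure $O(M_0^{-c}+M_0^CM^{-c})$ for any $M_0\le M$.
Taking for $M_0$ a small power of $M$ proves the lemma. \qed

\end{document}
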